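# Dynamical and arithmetical corrections to nodal domain distributions for quantum maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keating, Mezzadri and Monastra (2003 *J. Phys. A: Math. Gen.* **36** L53) showed that the number of nodal domains of an eigenvector of an $N\times N$ matrix from the circular orthogonal ensemble is asymptotically Gaussian, with mean $N/2$ and variance $N/4$. We extend their result to a family of ensembles that interpolates between this one and a given quantum map, and whose eigenvector distribution we find exactly. The nodal count remains Gaussian, but its variance acquires a Green–Kubo term determined by the classical dynamics. We prove that this term is non-zero for weakly perturbed cat maps. We also determine, with no random matrix assumption, the limit law for the unperturbed cat map when $N$ is the square of a prime. It has variance $N/12$ and is not Gaussian.

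Mathematics Subject Classification: 81Q50, 15B52, 11L40

Blum *et al* (2002) proposed the number of nodal domains as a signature of quantum chaos, and Bogomolny and Schmit (2002) predicted from a percolation model that in chaotic billiards it has Gaussian fluctuations. Keating *et al* (2003), cited below as KMM, took up the question for time-reversal-symmetric maps of the torus. They replaced the propagator by a matrix from the circular orthogonal ensemble (COE) and obtained a Gaussian with mean $N/2$ and variance $N/4$. This fitted their data for a perturbed cat map. For the unperturbed map the data also looked Gaussian, but with a variance that was left unexplained. Keating *et al* (2006, 2008) carried the COE model over to four-dimensional tori, where it becomes critical percolation. Shou (2023) proved that the real parts of random eigenstates of the Walsh-quantized baker's map have on average $N/2+o(N)$ sign changes. As far as we know, the fluctuations have been derived neither in a model that retains the classical dynamics nor for an individual chaotic map.

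We do both. First we consider random propagators whose average is $r$ times a given quantum map. They form the COE when $r=0$, and quantize the given classical map when $r\to1$. We prove a central limit theorem, equation (9), which contains that of KMM and shows that the variance is not universal. Equations (14) and (15) make it explicit for perturbed cat maps. We then treat the Hecke eigenvectors of the unperturbed cat map when $N$ is the square of a prime, and obtain the deterministic limit laws (23) and (24).

Throughout, $e(y)=\exp(2\pi{\rm i}y)$ and a state is a function $\psi$ on $\mathbb Z/N\mathbb Z$. For real $\psi$ we use the nodal count of KMM,

$$\nu=\tfrac12(N-S),\qquad S=\sum_x\operatorname{sgn}\psi(x)\operatorname{sgn}\psi(x+1),\tag{1}$$

with $\operatorname{sgn}0=0$. We write ${\rm Op}$ for Weyl quantization and $B={\rm Op}(\cos2\pi p)$, so that $(B\psi)(x)=\frac12[\psi(x+1)+\psi(x-1)]$.

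Let $\phi$ be an area-preserving diffeomorphism of $\mathbb T^2$ and let $U=U_N$ be symmetric and unitary. We assume only that, as $N\to\infty$,

$$\|U^{-1}{\rm Op}(f)U-{\rm Op}(f\circ\phi)\|\to0,\qquad\max_{x,y}|U^t(x,y)|\to0\tag{2}$$

for every smooth $f$ and every fixed $t\ge1$. The matrix $U$ is diagonal in a real orthonormal basis; let $W$ be a square root of $U$ diagonal in the same basis. For $0\le r<1$ and $V$ in the COE, put

$$U_r=W(V+r)(1+rV)^{-1}W.\tag{3}$$

This is the Poisson kernel ensemble of scattering theory (Mello *et al* 1985, Brouwer 1995). Its members are symmetric and unitary, and almost surely have simple spectrum. The COE is invariant under multiplication by a phase, so $\langle U_r\rangle=rU$ and

$$\big\langle N^{-1}\operatorname{tr}(U_r-U)^*(U_r-U)\big\rangle=2(1-r).$$

Hence, if $r\to1$, the first relation in (2) holds for $U_r$ in the normalized Hilbert–Schmidt norm, in probability. In this sense $U_r$ is then a quantization of $\phi$.

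The eigenvector distribution of $U_r$ can be computed exactly. Related Gaussian laws were found asymptotically for other deformed ensembles by Truong and Ossipov (2016), and Smith and Kaplan (2009) proposed combining short-time dynamics with random matrix eigenvectors. Define the real, symmetric, positive matrix

$$K_\theta=(1-r^2)\,|1-r{\rm e}^{-{\rm i}\theta}U|^{-2}=\sum_{t\in\mathbb Z}r^{|t|}{\rm e}^{-{\rm i}t\theta}U^t,\tag{4}$$

and let $M_\theta={\rm e}^{-{\rm i}\theta/2}W-r{\rm e}^{{\rm i}\theta/2}W^{-1}$ have polar decomposition $\Phi_\theta|M_\theta|$. The equation $U_r\psi={\rm e}^{{\rm i}\theta}\psi$ is equivalent to $VM_\theta\psi=M_\theta^*\psi$. Since $|M_\theta|^2=(1-r^2)K_\theta^{-1}$, this says that

$$V_\theta v=v,\qquad V_\theta=\Phi_\theta V\Phi_\theta,\qquad\psi\propto K_\theta^{1/2}v.$$

For each $\theta$ the matrix $V_\theta$ is COE distributed, because $\Phi_\theta$ is symmetric and unitary. Differentiating $\Phi_\theta^2=({\rm e}^{-{\rm i}\theta}U-r)(1-r{\rm e}^{-{\rm i}\theta}U)^{-1}$ gives $\Phi_\theta'=-\frac{\rm i}2K_\theta\Phi_\theta$. Therefore an analytic branch of eigenphases of $V_\theta$, with real unit eigenvector $v_j$, moves with velocity $-v_j^TK_\theta v_j<0$.

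Let $F(\theta,\psi)$ be bounded and depend on $\psi$ only through the line it spans. Let $\mathcal N(\omega)$ be the sum of $F(\theta,K_\theta^{1/2}v_j)$ over all $\theta\in[0,2\pi)$ and $j$ such that $V_\theta v_j={\rm e}^{{\rm i}\omega}v_j$. Changing variables along each branch,

$$\int_0^{2\pi}\mathcal N(\omega)\,{\rm d}\omega=\int_0^{2\pi}\sum_j(v_j^TK_\theta v_j)\,F(\theta,K_\theta^{1/2}v_j)\,{\rm d}\theta.$$

By phase invariance $\langle\mathcal N(\omega)\rangle=\langle\mathcal N(0)\rangle$, and COE eigenvectors are uniformly distributed on the sphere. Thus the eigenphases $\theta_n$ and eigenvectors $\psi_n$ of $U_r$ satisfy, for every $N$,

$$\Big\langle\sum_{n=1}^NF(\theta_n,\psi_n)\Big\rangle=\frac1{2\pi}\int_0^{2\pi}\mathbb E\big[|g|^2F(\theta,g)\big]\,{\rm d}\theta,\tag{5}$$

where $g$ is a centred Gaussian vector with covariance $K_\theta$.

We now let $N\to\infty$. All estimates will be uniform in $\theta$, and in $r$ on compact subsets of $[0,1)$. By (4), $\kappa^{-1}\le K_\theta\le\kappa$ with $\kappa=(1+r)/(1-r)$. By (2) and (4), the entries of $K_\theta-1$ tend uniformly to zero. It follows that the weight $|g|^2/N$ in (5) tends to one in mean square, so it suffices to study $\nu(g)$.

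Rescale the components $g_x$ to have unit variance, and call the resulting covariance $R$. Then $\|R-K_\theta\|\to0$, so $(2\kappa)^{-1}\le R\le2\kappa$ for large $N$, and $\epsilon=\max_{x\ne y}|R(x,y)|\to0$. The mean of $\nu(g)$ is

$$\mu_N(\theta)=\frac1\pi\sum_x\arccos R(x,x+1)=\frac N2+o(N).\tag{6}$$

For the fluctuations we use a Hermite expansion, in the manner of Breuer and Major (1983). We need an inequality of a known type (compare Veraar 2009): for square-integrable functions $f_x$ of $(g_x,g_{x+1})$,

$$\operatorname{Var}\sum_xf_x\le8\kappa^2\sum_x\operatorname{Var}f_x.\tag{7}$$

To prove it, let $P_x$ project the space of linear forms in $g$ onto the span of $g_x$ and $g_{x+1}$. For such a form $Y$,

$$\|P_xY\|^2\le2\kappa\big[(\mathbb EYg_x)^2+(\mathbb EYg_{x+1})^2\big],\qquad\sum_x(\mathbb EYg_x)^2\le2\kappa\,\mathbb EY^2,$$

so $\sum_xP_x\le8\kappa^2$. On the Wiener chaos of degree $n\ge1$, conditional expectation given $(g_x,g_{x+1})$ acts as $P_x^{\otimes n}\le P_x\otimes1$. The sum of these conditional expectations therefore has norm at most $8\kappa^2$ on centred variables, and (7) follows by Cauchy–Schwarz.

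Let $H$ be the Hermite series of $\operatorname{sgn}$, truncated at some degree at least three. It is odd, with linear coefficient $\sqrt{2/\pi}$. Put $S_H=\sum_xH(g_x)H(g_{x+1})$. By (7), $\limsup_NN^{-1}\operatorname{Var}(S-S_H)$ tends to zero as the degree increases.

Consider the covariance of the terms $x$ and $y$ in $S_H$. If they share a site, it is $\delta_{xy}\|H\|^4+O(\epsilon)$, where $\|H\|$ is the Gaussian $L^2$ norm. Otherwise we apply Wick's formula. By parity, every contributing diagram has at least two lines joining $\{x,x+1\}$ to $\{y,y+1\}$. The diagrams with no further lines give

$$\frac4{\pi^2}\big[R(x,y)R(x+1,y+1)+R(x,y+1)R(x+1,y)\big].$$

The others contribute in total $O(\epsilon\operatorname{tr}R^2)=o(N)$. Hence

$$\operatorname{Var}S_H=N\|H\|^4+\frac4{\pi^2}\big[2\operatorname{tr}(K_\theta BK_\theta B)-N\big]+o(N).\tag{8}$$

To evaluate the trace, insert (4). By (2), $U^{-s}BU^sB$ is asymptotic in norm to the quantization of $\cos(2\pi p\circ\phi^s)\cos2\pi p$. This can be approximated in norm by quantized trigonometric polynomials, which have boundedly many non-zero entries in each row. By the second part of (2), $N^{-1}\operatorname{tr}(U^tBU^sB)\to0$ if $t+s\ne0$. If $t+s=0$ the limit is the classical autocorrelation

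$$C(t)=\int_{\mathbb T^2}\cos(2\pi p)\cos(2\pi p\circ\phi^t)\,{\rm d}q\,{\rm d}p=C(-t).$$

Since $C(0)=\frac12$, we obtain $N^{-1}\operatorname{Var}S_H\to\|H\|^4+16\pi^{-2}\sum_{t\ge1}r^{2t}C(t)$. By (8), this limit is at least $\|H\|^4-4/\pi^2>0$.

Chatterjee (2009, theorem 2.2) bounds the total variation distance from $S_H$ to a Gaussian with the same mean and variance by

$$2\sqrt5\,\|R\|^{3/2}\big(\mathbb E|\nabla S_H|^4\big)^{1/4}\big(\mathbb E\|\nabla^2S_H\|^4\big)^{1/4}\big/\operatorname{Var}S_H.$$

The gradient factor is $O(N^{1/2})$. The Hessian has three entries in each row, all with bounded moments, so its factor is $O(N^{1/4})$. The distance thus tends to zero.

Letting the degree of $H$ increase, we reach the following conclusion. *Assume (2) and fix $r<1$. Draw $U_r$ from the ensemble (3), choose one of its eigenvectors uniformly, and let $\theta$ be its eigenphase. Then, in distribution,*

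$$\frac{\nu-\mu_N(\theta)}{\sqrt N}\longrightarrow{\rm Normal}(0,\sigma_r^2),\qquad\sigma_r^2=\frac14+\frac4{\pi^2}\sum_{t=1}^\infty r^{2t}C(t).\tag{9}$$

This is our main result. At $r=0$ we have $\mu_N=N/2$ and recover the law of KMM. If $\sum|C(t)|<\infty$, the uniformity in $r$ shows that (9) also holds, with variance $\sigma_1^2$, whenever $r=r_N\to1$ sufficiently slowly. The correction is a Green–Kubo sum, of the kind that Feingold and Peres (1986) predicted for the variance of matrix elements.

We apply (9) to the maps $\phi=\rho\circ A_\beta\circ\rho$, where

$$A_\beta=\begin{pmatrix}\beta+1&\beta\\\beta+2&\beta+1\end{pmatrix},\qquad\rho(q,p)=\Big(q,\;p+\frac k{4\pi}\cos2\pi q\Big),$$

with $\beta\in\{1,2\}$ and $|k|\le\frac12$. They are Anosov for small $k$, and $\beta=1$ is the example of KMM. When $\beta=2$ we take $N$ divisible by four. The propagator vanishes unless $x\equiv y\bmod\beta$, and then

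$$U(x,y)=\sqrt{\frac\beta{{\rm i}N}}\;e\Big(N\Theta\Big(\frac xN,\frac yN\Big)\Big),\tag{10}$$

where

$$\Theta(q',q)=\frac{(\beta+1)(q^2+q'^2)-2qq'}{2\beta}+\frac k{8\pi^2}(\sin2\pi q+\sin2\pi q').$$

The first relation in (2) is Egorov's theorem (Bouzouina and De Bièvre 1996, Marklof and O'Keefe 2005). For the second, we show that there is an absolute constant $\Lambda$ such that

$$|U^t(x,y)|\le\Lambda^tN^{-1/2},\qquad|\operatorname{tr}(U^tB)|\le\Lambda^t\qquad(t\ge1).\tag{11}$$

Put $\Theta_t=\sum_{i=1}^t\Theta(q_i,q_{i-1})$ with $q_i=x_i/N$. Up to a factor of modulus $(\beta/N)^{t/2}$, the entry $U^t(x_t,x_0)$ is a sum of $e(N\Theta_t)$ over $d=t-1$ sites. So is $\operatorname{tr}(U^tB)$, with $x_t=x_0+1$ and $d=t$. In both cases the Hessian of $\Theta_t$ in the free variables is diagonally dominant, with margin at least $2-|k|$.

Insert a smooth product partition of unity, whose cells have centres $c$ on the grid of mesh $1/\lceil\sqrt N\rceil$ in $[0,1)^d$. If $\beta=2$, expand the parity conditions in characters, which gives $2^t$ sums with linear terms added to $\Theta_t$. On one cell the summand is $e(\nabla\Theta_t(c)\cdot x)$ times a product of $O(d)$ factors. Each factor varies smoothly on the scale $\sqrt N$, and each variable occurs in at most four factors. Summing by parts at most twice in each variable bounds the contribution of the cell by

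$$O(1)^d\,N^{d/2}\prod_i\big[1+N(\partial_i\Theta_t(c)-n_i)^2\big]^{-1},$$

where $n$ is the integer vector nearest to $\nabla\Theta_t(c)$. The components of the gradient are bounded, so $n$ takes $O(1)^d$ values. For each of them, diagonal dominance separates the points $\sqrt N(\nabla\Theta_t(c)-n)$ by at least $\frac12$ in the maximum norm. The products therefore have sum $O(1)^d$, which proves (11).

These bounds also control the centring. If $r<1/\Lambda$, the entries of $K_\theta-1$ are $O(N^{-1/2})$, and (6) gives

$$\mu_N(\theta)=N/2-\pi^{-1}\operatorname{tr}(K_\theta B)+O(1)=N/2+O(1).$$

If $\beta=2$, then $K_\theta(x,x+1)=0$ by parity, so $\mu_N(\theta)=N/2$ exactly for every $r<1$.

It remains to evaluate $C(t)$. The shear multiplies $e(mp)$ by $\sum_j{\rm i}^jJ_j(mk/2)e(jq)$, while $A_\beta$ permutes the Fourier modes. Follow $e(p)$ through $t$ steps and record its $p$-frequencies $m_0=1,m_1,\dots,m_t=\pm1$. This gives

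$$C(t)=\frac12\operatorname{Re}\sum{\rm i}^{j_0+\dots+j_t}J_{j_0}(k/2)\,J_{j_t}(km_t/2)\prod_{0<i<t}J_{j_i}(km_i).\tag{12}$$

The sum is over the sequences for which the following equations define integers $j_i$:

$$\begin{gathered}\beta j_0=m_1-(\beta+1)m_0,\qquad\beta j_t=m_{t-1}-(\beta+1)m_t,\\\beta j_i=m_{i-1}-2(\beta+1)m_i+m_{i+1}\quad(0<i<t).\end{gathered}\tag{13}$$

With $M=1+\sum_{0<i<t}|m_i|$, the triangle inequality gives $\sum|j_i|\ge2M$. We use $|J_j(z)|\le\exp(|z|\sinh\tau-\tau|j|)$ with ${\rm e}^\tau=4/|k|$. Each term of (12) is then at most $\eta^M$ in modulus, where $\eta=k^2/2\le\frac18$.

In a non-zero term, $m_i=0$ forces $j_i=0$, so two consecutive frequencies cannot vanish. The terms with $n\ge1$ non-zero intermediate frequencies thus contribute, for all $t$ together, at most $2^{n+1}\eta[2\eta/(1-\eta)]^n$. The sum over $n$ converges and is $O(k^4)$. The only other sequences are $(1,1)$, $(1,-1)$ and $(1,0,-1)$. The first contributes $-\frac12J_1(k/2)^2$, and the other two $O(k^4)$. Hence $\sum|C(t)|<\infty$ and

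$$\sigma_r^2=\frac14-\frac{r^2k^2}{8\pi^2}\big[1+O(k^2)\big],\qquad0\le r\le1.\tag{14}$$

In particular, the averaged distribution of $x=\nu/N$ over all the eigenvectors satisfies

$$P_{\rm m}(x,N)\sim\sqrt{\frac N{2\pi\sigma_r^2}}\exp\Big[-\frac{N(x-1/2)^2}{2\sigma_r^2}\Big]\tag{15}$$

in the sense of weak convergence of $\sqrt N(x-\frac12)$. This holds for $\beta=1$ when $r<1/\Lambda$. For $\beta=2$ it holds for all $r<1$, and with $\sigma_1$ when $r_N\to1$ slowly. For small $k\ne0$, the last case gives quantizations of an Anosov map whose nodal distribution is Gaussian, with a variance different from that of the COE.

We turn to the unperturbed map $A_1$, for which $C(t)=0$ when $t\ge1$. Its propagator commutes with a group of Hecke operators (Kurlberg and Rudnick 2000), and we consider an orthonormal basis of real joint eigenvectors. Let $N=\ell^2$ with $\ell>3$ prime. The description of these eigenvectors in the next two paragraphs is essentially that of Knabe (1990) and Olofsson (2009).

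Put $D=3$ and $\delta^2=D$. Identify the phase-space point $(u,\xi)\bmod N$ with $w=\xi+u\delta$, and write $\bar w=\xi-u\delta$. Then $A_1$ is multiplication by $2+\delta$, and the Hecke group is $G=\{g:g\bar g=1\}$. Let $f_w(x)=e(\xi(x-u/2)/N)$ if $x\equiv u\bmod\ell$, and $f_w(x)=0$ otherwise, with $\frac12$ taken modulo $N$. This is the Weyl translate of $f_0$, which spans the vectors fixed by all translations divisible by $\ell$. By the exact Egorov property, the Hecke operators therefore act, up to constant phases, by $f_w\mapsto f_{gw}$. The line through $f_w$ depends only on $w\bmod\ell$, and these $\ell^2$ lines are orthogonal. The element $1+\ell j\delta$ of $G$ multiplies $f_w$ by $e(-jw\bar w/2\ell)$. Every Hecke eigenvector thus lies in one of the spaces $\mathcal H_\lambda$ spanned by the $f_w$ with $w\bar w\equiv\lambda\bmod\ell$.

If $\lambda\ne0$, the group $\bar G=G\bmod\ell$, of order $h=\ell\pm1$, permutes the lines of $\mathcal H_\lambda$ simply transitively. So $\mathcal H_\lambda$ contains one eigenvector for each of the $h$ characters $\chi$ of $G$ with $\chi(1+\ell j\delta)=e(-j\lambda/2\ell)$. Lift $\lambda$ to $\mathbb Z/N\mathbb Z$, and choose $w_0$ with $w_0\bar w_0=\lambda$ and $\zeta$ with $\zeta^2=\chi(-\lambda/w_0^2)$. For $w\bar w=\lambda$, the function $z_w=\zeta\bar\chi(w/w_0)f_w$ depends only on $w\bmod\ell$, and its complex conjugate is $z_{-\bar w}$. The real eigenvector is

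$$\psi=\sum_{w\bmod\ell}z_w,\qquad z_w(x+\ell)=e(\xi/\ell)\,z_w(x).\tag{16}$$

On the class $x\equiv u\bmod\ell$, it equals $2\operatorname{Re}z_w$ if $\lambda+Du^2\equiv\xi^2\ne0$. It is constant if $\lambda+Du^2\equiv0$, and vanishes if $\lambda+Du^2$ is a non-residue.

We first bound $S$ for an arbitrary real $\psi\in\mathcal H_\lambda$, allowing $\lambda=0$. The classes on which $\lambda+Du^2$ or $\lambda+D(u+1)^2$ vanishes contribute $O(\ell)$. On the others, $\psi(u+\ell v)$ is zero or has the form $\operatorname{Re}[c\,e(\xi v/\ell)]$. As a function of $\xi v\bmod\ell$, its sign has Fourier coefficients $O(1/|a|)$ for $0<|a|<\ell/2$, and $O(1/\ell)$ for $a=0$. The sum over $v$ retains only the pairs of frequencies with $a\xi+b\xi'\equiv0$, where $\xi'$ belongs to $u+1$. For non-zero $a,b$ this implies $a^2(\lambda+Du^2)\equiv b^2(\lambda+D(u+1)^2)$, which has at most two solutions $u$. Hence every real Hecke eigenvector satisfies

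$$\nu=N/2+O(\sqrt N\log^2N).\tag{17}$$

Only $O(\ell)$ eigenvectors have $\lambda=0$ or $\lambda=-D/4$. By (17), they affect neither the limit law of $S/\ell$ nor its first two moments, and we discard them.

For the others we use the series $\operatorname{sgn}\operatorname{Re}z=\sum_{a\text{ odd}}\alpha_az^a$, where $|z|=1$ and $\alpha_a=2\sin(\pi a/2)/\pi a$. Truncation at $|a|\le L$ causes an error $O(1/(L|\operatorname{Re}z|))$, and none if $\operatorname{Re}z=0$. The non-zero values of $z_w$ are roots of unity of order dividing $2h\ell^2$, so with $L=\ell^5$ the total error in $S$ is $O(1)$. A class on which $\psi$ is a non-zero constant also contributes $O(1)$, because $\lambda\ne-D/4$ prevents two such classes from being adjacent. Summing over $v$, we find

$$\frac S\ell=\sum_{\substack{0<a,b\le L\\a,b\text{ odd}}}\alpha_a\alpha_bE_{ab}+O(1/\ell),\qquad E_{ab}=\sum z_w(x)^az_{w'}(x+1)^b.\tag{18}$$

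The last sum is over the points $w=(u,\xi)$ and $w'=(u+1,\xi')$ of norm $\lambda$ modulo $\ell$ with $\xi\xi'\ne0$ and $a\xi+b\xi'\equiv0$. Its terms do not depend on the choice of $x\equiv u$. Since $z_{-w}(-x)=\chi(-1)z_w(x)$, we have $E_{ab}=E_{ba}$. If $\ell$ divides just one of $a,b$, then $E_{ab}=0$. The terms with $\ell$ dividing both contribute $O(\ell^{-1}\log^2\ell)$, so we may assume $\ell\nmid ab$.

Put $m=(a+b)/2$, $n=(a-b)/2$, $\xi=by/2$ and $\xi'=-ay/2$. Equality of the two norms gives $D(2u+1)=mny^2$, whence

$$w=\frac{(my-\delta)(ny+\delta)}{2\delta},\qquad w'=\frac{(my-\delta)(ny-\delta)}{2\delta}.$$

The terms of $E_{ab}$ are thus labelled by the roots $y\in\mathbb F_\ell$ of

$$(m^2y^2-D)(n^2y^2-D)=-4D\lambda.\tag{19}$$

We denote them by $Z(y)$. There are at most four, and $Z(-y)=\overline{Z(y)}$.

The other eigenvectors in $\mathcal H_\lambda$ arise on multiplying $\chi$ by a character $\chi_1$ of $\bar G$. This multiplies $Z(y)$ by $\bar\chi_1(\gamma)$, where

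$$\gamma=\frac{w^aw'^b}{(-\lambda)^m}=c(my)^m\,c(ny)^{-n},\qquad c(y)=\frac{y-\delta}{y+\delta}\in\bar G.\tag{20}$$

We regard $\bar G$ as a subgroup of $\bar{\mathbb F}_\ell^\times$ by choosing a square root $\delta$ of $D$. The average over $\chi_1$ of a monomial in the $Z$'s vanishes unless the corresponding product of $\gamma$'s is one.

Such relations are rare. Call $(a,b)$ *regular* if $\ell\nmid ab(a^4-b^4)$, and then put $\varrho=D(a^2+b^2)/(a^2-b^2)\ne0$. Call two regular pairs *related* if their values of $\varrho^2$ coincide. With $s^2=\Delta=D(D+4\lambda)$, the roots $\pm y_1,\pm y_2$ of (19) satisfy

$$(y_1\pm y_2)^2=\frac2{mn}(\varrho\pm s),\qquad y_1y_2=\frac s{mn}.\tag{21}$$

For $a=b=1$ the roots are $\pm y_0=\pm s/\delta$. Take $J$ mutually unrelated regular pairs. Consider a product of powers of $c(y_0)$ and of the quantities $c(my_i)$, $c(ny_i)$, $i=1,2$, belonging to these pairs. Suppose that the exponents are not all zero and have modulus at most $Q$. We claim that *this product equals one for only $O_J(Q)$ values of $\lambda\in\mathbb F_\ell^\times$, whatever the labelling of the roots.*

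Indeed, treat $\lambda$ as a variable. The $2J$ polynomials $\varrho\pm s$ have distinct zeros, so their square roots generate an extension of $\bar{\mathbb F}_\ell(s)$ with Galois group $(\mathbb Z/2\mathbb Z)^{2J}$. For each pair there is therefore an automorphism that negates its roots and fixes $y_0$ and all the other roots. Suppose that the product is identically one. Since $c(-y)=1/c(y)$, the factor $g_1(y_1)g_2(y_2)$ belonging to each pair has square one, and so is constant. As $y_1^2+y_2^2$ is a non-zero constant, $y_2\mapsto-y_2$ is an automorphism of $\bar{\mathbb F}_\ell(y_1,y_2)$ fixing $y_1$. Hence $g_2$ is constant, and so is $g_1$. But $c(my)$ and $c(ny)$ have no zero or pole in common, so all the exponents of the pair vanish. The exponent of $c(y_0)$ then vanishes too, a contradiction. The product is thus a function of degree $O_J(Q)$, not identically one, on the curve defined by the extension. It equals one at $O_J(Q)$ points. Since every specialization of the roots comes from a point of this curve, up to a bounded number of relabellings, the claim follows.

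Now fix $M$ and consider the terms of (18) with $ab\le M$. Replacing $(a,b)$ by $(ja,jb)$ replaces each term $Z$ by $Z^j$, so only finitely many coprime pairs are involved. For large $\ell$, those with $a>b$ are regular and mutually unrelated. Let $2t_{ab}$ be the number of roots of (19) in $\mathbb F_\ell$, let $2t_0$ be that number for $a=b=1$, and let $\varepsilon$ be the Legendre symbol of $\Delta$. Apart from $O(1)$ values of $\lambda$, equation (21) gives the following:

- If $\varepsilon=1$, then $t_{ab}=2$ when both of $2(\varrho\pm s)/mn$ are squares, and $t_{ab}=0$ otherwise.
- If $\varepsilon=-1$, then $t_{ab}=1$ when $\varrho^2-\Delta$ is a square, and $t_{ab}=0$ otherwise.
- If $\varepsilon=(\frac D\ell)$, then $t_0=1$, and $t_0=0$ otherwise.

The conditions involve distinct linear polynomials in $s$ or in $\Delta$. The sum of the Legendre symbol of a fixed-degree, non-constant, square-free polynomial is $O(\sqrt\ell)$ by Weil's bound. Hence $\varepsilon$ is asymptotically a fair sign and, given $\varepsilon$, the $t_{ab}$ are asymptotically independent. If $\varepsilon=1$, they equal $2$ with probability $\frac14$. If $\varepsilon=-1$, they equal $1$ with probability $\frac12$.

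By the claim and Weyl's criterion, the numbers $Z(y)$, one for each pair of roots $\pm y$, become independent and uniform on the circle, given the root counts. For coprime $a,b$, the complete series over multiples is

$$\sum_{j>0\text{ odd}}\alpha_{ja}\alpha_{jb}(Z^j+Z^{-j})=\pm\frac1{ab}\Big(1-\frac2\pi|\arg Z|\Big),$$

which is uniform on $[-1/ab,1/ab]$ when $Z$ is uniform. The terms with $ab\le M$ are bounded, and their limit law therefore tends, as $M\to\infty$, to that of

$$X=t_0Y_0+\sum_{\substack{a>b\ge1\text{ odd}\\\gcd(a,b)=1}}\frac2{ab}\sum_{i=1}^{t_{ab}}Y_{abi}.\tag{22}$$

Here the $t$'s have the limiting law just described, and the $Y$'s are independent of them and of one another, and uniform on $[-1,1]$. The truncations converge to $X$ in mean square.

We must still show that the terms with $ab>M$ are small in mean square. Three groups can be removed using only $|E_{ab}|\le4$:

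- Those with $a=b$ contribute $O(M^{-1/2})$.
- In the other irregular pairs, the larger index is at least $\ell^{1/4}$ and lies in one of at most four classes modulo $\ell$, given the smaller. They contribute $O(\ell^{-1/4}\log^2\ell)$.
- Those with $\gcd(a,b)\ge h^{1/5}$ contribute $O(\ell^{-1/5}\log^2\ell)$.

Expand the square of what remains. For unrelated pairs $(a,b)$ and $(a',b')$, averaging over $\chi_1$ leaves only the terms with $\gamma=\gamma'$. We reduce the degree of this equation by a device used for sparse polynomials by Canetti *et al* (2000). By Dirichlet's theorem, there is $1\le j\le h^{4/5}$ such that $jm,jn,jm',jn'$ are all congruent modulo $h$ to integers of size $O(h^{4/5})$. These integers are not all zero, since $0<j\gcd(m,n)<h$. Raising $\gamma=\gamma'$ to the power $j$ and applying the claim shows that it can hold for only $O(\ell^{4/5})$ values of $\lambda$. Unrelated pairs therefore contribute $O(\ell^{-1/5}\log^4\ell)$.

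For related pairs, after possibly interchanging $a'$ and $b'$, the integers $i=ab'$ and $i'=a'b$ satisfy $i\equiv\pm i'\bmod\ell$ and $ii'>M^2$. With $d$ the divisor function, their contribution is at most a constant times

$$\sum_{\substack{i,i'\le L^2,\ ii'>M^2\\i\equiv\pm i'\bmod\ell}}\frac{d(i)d(i')}{ii'}=O(M^{-1/2})+O(\ell^{-1/2}).$$

The first term comes from $i=i'$. In the second, the larger integer is at least $\ell/2$ and lies in one of two classes, given the smaller. So the mean square of the remainder is $O(M^{-1/2})+o(1)$, as required.

The moments of $X$ follow from Euler products. Over the pairs in (22), $\sum(ab)^{-2}=\frac14$ and $\sum(ab)^{-4}=\frac1{68}$. Each inner sum has conditional variance $\frac16$, and conditional fourth cumulant $\frac{11}{60}$ or $\frac1{60}$ according as $\varepsilon=1$ or $-1$. This gives $\mathbb EX^2=\frac13$ and $\mathbb EX^4=\frac{127}{340}$.

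We have proved the following. *Let $N=\ell^2$, with $\ell\to\infty$ through primes on which $(\frac3\ell)$ is constant. Over a real Hecke eigenbasis of the cat map, in distribution and with convergence of the mean and variance,*

$$\frac{\nu-N/2}{\sqrt N}\longrightarrow\frac X2,\qquad\text{and so}\qquad\operatorname{Var}\nu\sim\frac N{12}.\tag{23}$$

*The limit has kurtosis $1143/340\ne3$, and is not Gaussian.*

These eigenvectors vanish at about half of the sites, so (1) differs from the number $\nu^*$ of maximal runs of constant non-zero sign. We can find the law of $\nu^*$ as well. It is the number of $x$ with $\psi(x)\ne0$, less the number with $\psi(x)\psi(x+1)>0$. In a class where $\psi$ is not identically zero, it vanishes at most once. Counting classes and using (17), we get for $\lambda\ne0,-D/4$

$$\nu^*=\frac{3N}8-\frac\ell8\sum_{u\bmod\ell}\left(\frac{(\lambda+Du^2)(\lambda+D(u+1)^2)}\ell\right)+O(\ell\log^2\ell).$$

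Put $\tau=1+4\lambda/D$ and $y=(2u+1)^2$. The sum becomes $-1-a_\tau$, where $a_\tau$ is the trace of Frobenius of the elliptic curve $Y^2=y[(y+\tau)^2-4y]$. This family has non-constant $j$-invariant. For any such family over $\mathbb Q(\tau)$, the numbers $a_\tau/\sqrt\ell$ with $\tau\in\mathbb F_\ell$ become distributed according to the semicircle law on $[-2,2]$ (Michel 1995). Therefore, in distribution,

$$\frac{\nu^*-3N/8}{N^{3/4}}\longrightarrow\text{the semicircle law on }[-\tfrac14,\tfrac14].\tag{24}$$

We end by noting what is not proved. Like the result of KMM, equation (9) is an ensemble average. For $\beta=1$ and $r\ge1/\Lambda$ it is centred at $\mu_N(\theta)$, which we have not shown to be $N/2+o(\sqrt N)$. We conjecture that $\sigma_1^2$, rather than $\frac14$, is the variance for the perturbed cat map of KMM itself. At their value $k=0.3$, the leading correction in (14) is only about half a per cent. The unperturbed map at prime $N$, which is the case they computed, also remains open. Non-Gaussian laws were conjectured for its matrix elements by Kurlberg and Rudnick (2005), and (23) suggests that the Gaussian appearance of its nodal distribution may be only approximate.
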